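\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,textcomp}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{On non-rigidity of Fano threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short numerical proof of the theorem of Abban, Cheltsov and Park on the birational models of quasi-smooth Fano threefold hypersurfaces of index at least two.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

The Minimal Model Program turns a uniruled complex threefold into a Mori fibre space over a point, a curve or a surface. In the first case the result is a \emph{Fano threefold}: a projective threefold $X$ with terminal $\QQ$-factorial singularities, Picard number one and ample $-K_X$. It is \emph{birationally rigid} if every Mori fibre space birational to $X$ is isomorphic to $X$, and \emph{solid} if it is not birational to a Mori fibre space over a curve or a surface. Its \emph{index} $\iota_X$ is the largest integer dividing $-K_X$ in the class group $\Cl(X)$.

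The Fano threefolds that are well formed quasi-smooth hypersurfaces $X_d\subset\PP(a_0,\dots,a_4)$, other than linear cones, make up $130$ families (see \cite{IF,BS1,BS2} and \cite[\S2.1]{Okada}). The index is one in $95$ of them, and for these the following is known.

\begin{theorem}[{\cite{CP,CPR}}]
\label{theorem:CPR}
A quasi-smooth Fano threefold hypersurface with $\iota_X=1$ is birationally rigid.
\end{theorem}

Table~\ref{table:families} lists the other $35$ families, numbered as in \cite{ACP}.

\begin{table}[ht]\footnotesize
\caption{The families with $\iota=\iota_X\geqslant 2$.}
\label{table:families}
$$
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c||c|c|c|c||c|c|c|c|}
\hline
\text{\textnumero}&\text{weights}&d&\iota&\text{\textnumero}&\text{weights}&d&\iota&\text{\textnumero}&\text{weights}&d&\iota\\
\hline\hline
96&1,1,1,1,1&3&2&108&1,2,3,4,5&12&3&120&1,2,3,3,4&6&7\\
97&1,1,1,1,2&4&2&109&1,2,3,5,7&15&3&121&1,2,3,4,5&8&7\\
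98&1,1,1,2,3&6&2&110&1,3,5,7,8&21&3&122&2,3,4,5,7&14&7\\
99&1,1,2,3,5&10&2&111&1,1,1,2,3&4&4&123&1,2,3,3,5&6&8\\
100&1,2,3,5,9&18&2&112&1,1,2,3,3&6&4&124&1,2,3,5,7&10&8\\
101&1,2,3,7,11&22&2&113&1,1,2,2,3&4&5&125&1,3,4,5,7&12&8\\
102&1,2,5,7,13&26&2&114&1,1,2,3,4&6&5&126&1,2,3,4,5&6&9\\
103&2,3,5,11,19&38&2&115&1,2,2,3,3&6&5&127&2,3,4,5,7&12&9\\
104&1,1,1,1,1&2&3&116&1,2,3,4,5&10&5&128&1,4,5,6,7&12&11\\
105&1,1,1,1,2&3&3&117&1,3,4,5,7&15&5&129&2,3,4,5,7&10&11\\
106&1,1,1,2,2&4&3&118&1,1,2,3,5&6&6&130&3,4,5,6,7&12&13\\
107&1,1,2,2,3&6&3&119&1,2,2,3,5&6&7&&&&\\
\hline
\end{array}
$$
\end{table}

Recall that an \emph{elementary Sarkisov link} between Fano threefolds $X$ and $X'$ is a diagram
\begin{equation}
\label{eq:link}
\vcenter{\xymatrix{
Y\ar[d]_{\varphi}\ar@{-->}[rr]^{\chi}&&Y'\ar[d]^{\varphi'}\\
X&&X'}}
\end{equation}
of projective terminal $\QQ$-factorial threefolds, where $\varphi$ and $\varphi'$ are divisorial contractions of $K$-negative extremal rays, and $\chi$ is a possibly empty sequence of inverse flips, flops and flips. The purpose of this note is to give a simpler proof of the following result.

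\begin{theorem}[Abban, Cheltsov and Park \cite{ACP}]
\label{theorem:main}
Let $X$ be any quasi-smooth member of family \textnumero\,$n$ of Table~\ref{table:families}.
\begin{enumerate}[(i)]
\item If $n\notin\{100,101,102,103,110\}$, then $X$ is birational to a Mori fibre space over a curve or a surface (see Section~\ref{section:fibrations}).
\item If $n\in\{100,101,102,103,110\}$, then an elementary Sarkisov link joins $X$ to a Fano threefold $X'\not\cong X$ (see Section~\ref{section:links}).
\end{enumerate}
In neither case is $X$ birationally rigid.
\end{theorem}

Together with Theorem~\ref{theorem:CPR}, this gives

\begin{corollary}
Among quasi-smooth Fano threefold hypersurfaces, the birationally rigid ones are exactly those of index one.
\end{corollary}

The proof of (i) in \cite{ACP} is already short, and we follow it. The work lies in (ii). In \cite{ACP}, and again in Okada's proof that these five families are solid \cite{Okada}, a blow up of $X$ is embedded in a toric fourfold of Picard number two. One computes its equation, restricts each toric wall crossing to it, and identifies the resulting flop or flip, the final model and its new singular point. Family \textnumero\,110 is treated separately.

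We start from the same blow up $Y\to X$, but make none of these computations. Its centre is cut out by three coordinates whose weights are smaller than the index of this singular point. By integrality alone, this forces $-K_Y$ to be nef. The two-ray game then involves no inverse flips, so all its models are automatically terminal. One inequality shows that the game ends by contracting a coordinate divisor, and a congruence shows that $\iota_{X'}\ne\iota_X$. The five families are handled together, and only one monomial of the equation of $X$ is used. On the other hand, we do not recover the equation of $X'$, which is not part of Theorem~\ref{theorem:main} but is needed in~\cite{Okada}.

The general techniques are not new. The numerical study of links from singular Fano threefolds goes back to Alexeev \cite{Alexeev} and was developed by Prokhorov. The two-ray game on a blow up with nef and big anticanonical class appears in \cite[\S3]{P07} and \cite[Proposition~10.1]{P10}. Relations like \eqref{eq:k} below, and the comparison of the indices at the two ends of a link, are taken from Prokhorov's method. In \cite[\S4]{P24} he uses them to prove that a Fano threefold with $-K_X\sim\iota_XA$ is not birationally rigid if $h^0(X,mA)\geqslant2$ for some $m<\iota_X$. This hypothesis fails for all five families in (ii). Nef divisors built from coordinates that cut out a point are familiar from the exclusion of maximal centres by test classes; see \cite[\S5]{CPR}. Here such a divisor is used to determine the end of a link.

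\subsection*{Standard facts}
Let $X=\{f=0\}$ be a quasi-smooth hypersurface from Table~\ref{table:families}, with coordinates $x_i$ of weights $a_i$. Let $A$ be the class of $\mathcal{O}_X(1)$, and put $\iota=\sum a_i-d$. Then $X$ is well formed, its singularities are finitely many terminal cyclic quotient points, and
$$
-K_X\sim\iota A,\qquad A^3=\frac{d}{a_0a_1a_2a_3a_4};
$$
see \cite{IF,BS1,BS2}. A local complete intersection ring that is regular in codimension three is factorial \cite[Expos\'e~XI, Corollaire~3.14]{SGA2}. Applied at the vertex of the affine cone, this shows that every prime divisor on $X$ is cut out by one quasi-homogeneous polynomial. Hence $\Cl(X)=\ZZ A$ and $\iota_X=\iota$. Since $a_i<d$, the coordinates remain irreducible modulo $f$, so the divisors $S_i=\{x_i=0\}\sim a_iA$ on $X$ are prime and pairwise distinct.

We use the Minimal Model Program for a projective terminal $\QQ$-factorial threefold $V$, possibly over a base, in the following form \cite{Mori}, \cite[Chapters~3 and~6]{KM}. Every $K_V$-negative extremal ray can be contracted. A small contraction of an extremal ray on which $K_V$ is negative, or zero, has a flip, or a flop, respectively. Flips, flops and $K_V$-negative extremal divisorial contractions yield projective terminal $\QQ$-factorial threefolds. The first two preserve the Picard number and the last lowers it by one. Every sequence of flips is finite. Finally, if $-K_V$ is nef and big, then a multiple of it is base point free.

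\section{Non-solid hypersurfaces}
\label{section:fibrations}

Suppose that $n\notin\{100,101,102,103,110\}$, and order the weights as in Table~\ref{table:families}. As observed in \cite[\S2]{ACP}, the table shows that $a_0a_1<\iota$.

Choose a resolution $\pi\colon W\to X$, with $W$ smooth and projective, on which the non-constant function $x_0^{a_1}/x_1^{a_0}$ becomes a morphism $W\to\PP^1$. Let $F$ be a component of a general fibre. It is a smooth surface, mapped birationally onto a prime divisor $S\sim mA$ with $m\leqslant a_0a_1<\iota$. Thus $-(K_X+S)$ is ample.

Away from a finite set $\Sigma\subset X$, the threefold $X$ is smooth and $F\to S$ is the normalisation. Over $S\setminus\Sigma$, adjunction therefore gives $K_F\sim\pi^*(K_X+S)|_F-C$, where $C\geqslant0$ is the conductor. Let $\Gamma\subset F$ be the preimage of a general very ample divisor on $X$; this divisor misses $\Sigma$. Then $\Gamma$ is nef and
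$$
K_F\cdot\Gamma\leqslant\pi^*(K_X+S)\cdot\Gamma<0,
$$
so $F$ has Kodaira dimension $-\infty$.

Run the Minimal Model Program for $W$ over $\PP^1$. If it ended with a relatively nef canonical class, then $F$ would be birational to a smooth surface with nef canonical class, which is impossible. So it ends with a Mori fibre space whose base dominates $\PP^1$. This proves Theorem~\ref{theorem:main}(i):

\begin{corollary}
If $n\notin\{100,101,102,103,110\}$, then no quasi-smooth member of family \textnumero\,$n$ of Table~\ref{table:families} is solid.
\end{corollary}

\section{Birationally non-rigid hypersurfaces}
\label{section:links}

Now let $n\in\{100,101,102,103,110\}$. We \emph{reorder the coordinates} as in Table~\ref{table:five} and put $r=a_3$. The last three columns of the table are used only in Lemma~\ref{lemma:nef}.

\begin{table}[ht]\small
\caption{Numerical data for the five families.}
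\label{table:five}
$$
\renewcommand\arraystretch{1.4}
\begin{array}{|c|c|c|c||c|c|c|}
\hline
\text{\textnumero}&X_d\subset\PP(a_0,a_1,a_2,r,a_4)&\iota&r&\tau&(-K_X)^3&4\big(\frac1r+\tau\big)\big(\frac1r+\frac1{a_0}\big)^2\\
\hline\hline
100&X_{18}\subset\PP(1,3,2,5,9)&2&5&0&8/15&144/125\\
\hline
101&X_{22}\subset\PP(1,3,2,7,11)&2&7&0&8/21&256/343\\
\hline
102&X_{26}\subset\PP(1,5,2,7,13)&2&7&0&8/35&256/343\\
\hline
103&X_{38}\subset\PP(3,5,2,11,19)&2&11&0&8/165&784/11979\\
\hline
110&X_{21}\subset\PP(1,5,7,8,3)&3&8&1/7&27/40&1215/896\\
\hline
\end{array}
$$
\end{table}

In each row $a_0,a_1,a_2<r$, and $a_0$ and $a_1$ are coprime to $\iota$. Moreover, $a_4$ divides $d$ but none of the other weights, so no monomial $x_4^jx_i$ with $i\neq4$ has degree $d$. Quasi-smoothness then forces $x_4^{d/a_4}$ to appear in $f$. It is the only monomial of degree $d$ in $x_3$ and $x_4$, and therefore, as sets,
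\begin{equation}
\label{eq:isolated}
S_0\cap S_1\cap S_2=\{p\},\qquad\text{where }p=(0:0:0:1:0).
\end{equation}

Since $r$ is coprime to the other weights, $p$ is a quotient singularity by a cyclic group of order $r$ acting freely outside the origin. Being terminal, it has type $\frac1r(1,c,r-c)$ for some $0<c<r$ coprime to $r$ \cite[\S5]{Reid}. Let $\varphi\colon Y\to X$ be its Kawamata blow up, that is, the weighted blow up with weights $\frac1r(1,c,r-c)$; see \cite{Kawamata} and \cite[\S3.4]{CPR}. The threefold $Y$ is projective, terminal and $\QQ$-factorial of Picard number two. The exceptional divisor $E$ is prime, $-E$ is $\varphi$-ample, and
\begin{equation}
\label{eq:Kawamata}
K_Y=\varphi^*K_X+\frac1rE,\qquad E^3=\frac{r^2}{c(r-c)}\geqslant4.
\end{equation}

The local class group at $p$ is killed by $r$. Hence the formula
$$
L=\varphi^*\varphi_*L-\frac{\nu(L)}{r}E
$$
defines a homomorphism $\nu\colon\Cl(Y)\to\ZZ$. If $D_i\subset Y$ is the proper transform of $S_i$, then
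$$
\nu(-K_Y)=1,\qquad\nu(E)=-r,\qquad\nu(D_i)\geqslant0.
$$

\begin{lemma}
\label{lemma:k}
For $i=0,1,2$ there is an integer $k_i\geqslant0$ such that
\begin{equation}
\label{eq:k}
-a_iK_Y\sim\iota D_i+k_iE.
\end{equation}
If $\iota$ does not divide $a_i$, then $k_i\geqslant1$. In particular, $k_0\geqslant1$ and $k_1\geqslant1$.
\end{lemma}

\begin{proof}
The class $-a_iK_Y-\iota D_i$ pushes forward to zero in $\Cl(X)$, so \eqref{eq:k} holds for some integer $k_i$. Applying $\nu$, we get
$$
rk_i=\iota\,\nu(D_i)-a_i\geqslant-a_i>-r.
$$
Thus $k_i\geqslant0$, and $k_i=0$ implies that $\iota$ divides $a_i$.
\end{proof}

\begin{lemma}
\label{lemma:nef}
Put $N=-K_Y-\tau E$, with $\tau$ as in Table~\ref{table:five}. Then $-K_Y$ and $N$ are nef, and $N\cdot D_0^2<0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:k} gives $\tau\leqslant k_i/a_i$ for $i=0,1,2$; in family \textnumero\,110 this is because $3$ divides none of $1,5,7$. Let $t\in\{0,\tau\}$. The divisor $-K_Y-tE$ is positive on curves in $E$ by \eqref{eq:Kawamata}. For any other irreducible curve, \eqref{eq:isolated} gives $i\in\{0,1,2\}$ such that the curve is not contained in $D_i$. It then has non-negative intersection with
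$$
-K_Y-tE\equiv\frac{\iota}{a_i}D_i+\Big(\frac{k_i}{a_i}-t\Big)E.
$$
So $-K_Y$ and $N$ are nef. Next, $\frac{\iota}{a_0}D_0\equiv\varphi^*(-K_X)-\big(\frac1r+\frac{k_0}{a_0}\big)E$. Since $k_0\geqslant1$ and $E^3\geqslant4$,
\begin{align*}
\frac{\iota^2}{a_0^2}\,N\cdot D_0^2
&=(-K_X)^3-\Big(\frac1r+\tau\Big)\Big(\frac1r+\frac{k_0}{a_0}\Big)^2E^3\\
&\leqslant(-K_X)^3-4\Big(\frac1r+\tau\Big)\Big(\frac1r+\frac{1}{a_0}\Big)^2.
\end{align*}
The last two columns of Table~\ref{table:five} show that this is negative.
\end{proof}

\begin{lemma}
\label{lemma:link}
The blow up $\varphi$ extends to an elementary Sarkisov link \eqref{eq:link} to a Fano threefold $X'$, in which $\varphi'$ contracts the proper transform of $D_0$.
\end{lemma}

\begin{proof}
We construct flops and flips $Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$, and denote a divisor and its proper transforms by the same letter. The Mori cone of $Y_j$ has two extremal rays, $Q_j$ and $R_j$. Here $Q_0$ is the ray of $\varphi$, the step from $Y_j$ to $Y_{j+1}$ is the flop or flip of $R_j$, and $Q_{j+1}$ is spanned by the curves that this step creates. The sign of a divisor on $Q_{j+1}$ is opposite to its sign on $R_j$. Note also that a non-zero effective divisor on $Y_j$ is positive on at least one of the two rays. In particular, $E\cdot R_0>0$.

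\smallskip
\emph{The game can be played.} By Lemma~\ref{lemma:nef}, we have $K_Y\cdot R_0\leqslant0$. Suppose that equality holds. By \eqref{eq:k}, the nef divisor $-K_Y$ is a positive combination of $D_0$ and $E$, so it is big, because $\varphi^*S_0$ is big. A multiple of it therefore defines a birational contraction of $R_0$. Since $k_0,k_1\geqslant1$ and $E\cdot R_0>0$, relation \eqref{eq:k} shows that $D_0$ and $D_1$ are both negative on $R_0$. The contracted curves thus lie in $D_0\cap D_1$. So the contraction is small, and we flop it.

In every other case $R_j$ is $K$-negative. Indeed, for $j\geqslant1$ we have $-K_{Y_j}\cdot Q_j\leqslant0$ by induction, while $-a_0K_{Y_j}\sim\iota D_0+k_0E$ is effective and non-zero. We flip $R_j$ as long as its contraction is small. After finitely many steps we reach $Y'=Y_l$ such that the contraction $\varphi'\colon Y'\to X'$ of the $K$-negative ray $R_l$ is not small.

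\smallskip
\emph{The game ends by contracting $D_0$.} We claim that $D_0$ is not nef on any $Y_j$. Suppose that it is, and let $H$ be ample on $Y_j$. For rational $\varepsilon>0$, a multiple of $D_0+\varepsilon H$ is very ample on $Y_j$. The proper transforms on $Y$ of two general members have no common component. As $N$ is nef, it follows that $N\cdot(D_0+\varepsilon H)^2\geqslant0$ on $Y$. Letting $\varepsilon\to0$ contradicts Lemma~\ref{lemma:nef}.

By the claim, $D_0\cdot Q_j\geqslant0$ implies $D_0\cdot R_j<0$, which for $j<l$ implies $D_0\cdot Q_{j+1}>0$. We have $D_0\cdot Q_0\geqslant0$ because $\nu(D_0)\geqslant0$, so induction gives $D_0\cdot R_l<0$. Hence all curves contracted by $\varphi'$ lie in $D_0$. Since $\varphi'$ is not small, it is a divisorial contraction with exceptional divisor $D_0$.

Consequently, $X'$ is terminal and $\QQ$-factorial of Picard number one. The divisor $-a_0K_{X'}\sim k_0\varphi'_*E$ is effective and non-zero, hence ample.
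\end{proof}

\begin{lemma}
\label{lemma:index}
The class $-K_{X'}$ is not divisible by $\iota$ in $\Cl(X')$. Hence $X'\not\cong X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:link}, we have $\Cl(X')=\Cl(Y)/\ZZ D_0$. If the assertion fails, then
$$
-K_Y\sim\iota L+sD_0
$$
for some $L\in\Cl(Y)$ and $s\in\ZZ$. Pushing forward to $\Cl(X)=\ZZ A$ shows that $\iota$ divides $sa_0$, and therefore $s$. Applying $\nu$ now gives $1=\iota\,\nu(L)+s\,\nu(D_0)\in\iota\ZZ$, which is impossible.
\end{proof}

Lemmas~\ref{lemma:link} and~\ref{lemma:index} prove Theorem~\ref{theorem:main}(ii).

\end{document}
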